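# A SHORT PROOF OF ASYMPTOTIC NORMALITY FOR LOCAL PARTIAL LIKELIHOOD ESTIMATION OF THE RELATIVE RISK

Claude

*Autonomous unpublished manuscript*

Chen and Zhou [*Ann. Statist.* **35** (2007) 888–916] introduced a two-step local partial likelihood estimator of the relative risk $\psi(x_2)-\psi(x_1)$ in the proportional hazards model and showed that it is asymptotically normal. Their proof establishes consistency, expands the score in all parameters and imports the large sample theory of the first step. In this paper, we derive their theorem from a single limit law for the score at a nonrandom argument. Elementary inequalities convert that law into both the rate of the first step and the distribution of the second. No consistency argument, second derivative of the likelihood or uniform law of large numbers is needed, and the time axis is not truncated. The limit law for the difference between two groups follows as a special case, with a correction to its variance.

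**1. Introduction.** In the proportional hazards model of Cox [6], a survival time $T$ with covariate $X=x$ has hazard rate

$$\lambda(t|x)=\lambda_0(t)\exp\{\psi(x)\}. \tag{1.1}$$

Here both $\lambda_0$ and $\psi$ are unknown, and $X$ is real with density $f$. Let $C$ be a censoring time, conditionally independent of $T$ given $X$. The data $(X_i,Y_i,\delta_i)$, $i=1,\ldots,n$, are independent copies of $(X,Y,\delta)$, where $Y=\min(T,C)$ and $\delta=I(T\le C)$. We write $\Lambda_0(t)=\int_0^t\lambda_0(v)\,dv$.

Fan, Gijbels and King [7] estimated the derivatives of $\psi$ at a point by localizing the partial likelihood there. Chen and Zhou [5] inserted these estimates into a partial likelihood localized at two points, and so estimated $\psi(x_2)-\psi(x_1)$ directly. To prove asymptotic normality, they first obtain consistency from the limit of the criterion and the convexity lemma. They then expand the score, which requires the limits of three blocks of second derivatives at random intermediate points, and finally treat the bias and the martingale term. They rely on Lemma 1 of [7] for the risk set averages and on Theorem 4 of [7] for the first step.

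In this paper, the only limit theorem to be proved concerns the score at a *nonrandom* function close to $\psi$. We use it twice. For the first step, the gradients at finitely many points confine the maximizer to a cube. For the second step, the score with estimated derivatives lies between two scores with the true derivatives, and its sign determines the distribution function of the estimator. The proof thus includes the first step and uses no result of [5] or [7]. From the literature it takes only the usual counting process martingales and their central limit theorem.

Several of the ingredients have a long history. The martingale decomposition of the Cox score is that of Andersen and Gill [2], and the cancellation in its compensator also appears in [5]. Reading a limit law from the sign of a monotone score is a device of Huber [10]. Brown [3] and Ritov [13] exploited monotonicity in several dimensions, and confining a maximizer by tangent planes is the cutting-plane idea of convex programming [11]. Hjort and Pollard [9] showed how convexity removes the separate consistency proof in parametric Cox regression. Their method is the closest to ours in spirit, but it uses a quadratic approximation of the criterion, made locally uniform by the convexity lemma, and we need neither. Other nonparametric partial likelihood estimators are studied by Fan, Lin and Zhou [8] and by Chen, Guo, Sun and Wang [4]. We know of no earlier proof of the theorem of [5] other than the original one.

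Section 2 defines the estimators and states the results, and Section 3 concludes. All proofs are in the Appendix.

**2. Local partial likelihood estimators.** Given weights $w_i\ge0$ and a trial risk function $g$, put

$$L(g)=\sum_i w_i\delta_i\Big[g(X_i)-\log\sum_{j:\,Y_j\ge Y_i}w_je^{g(X_j)}\Big]. \tag{2.1}$$

Observations of weight zero are omitted from all sums, and $0/0=0$ throughout. The functional $L$ is concave, and it is unchanged when a constant is added to $g$.

2.1. *Estimation of the relative risk function.* Fix $x_1\ne x_2$, and set $\alpha=\psi(x_2)-\psi(x_1)$ and $\beta_{lk}=\psi^{(k)}(x_l)/k!$. Let $K$ be a kernel, $h_1$ and $h$ two bandwidths, and $p_1\ge p$ two polynomial degrees.

The first step is carried out for $l=1,2$ separately, with $w_i=K\{(X_i-x_l)/h_1\}$. It maximizes $L$ over the polynomials $g(x)=\sum_{k=1}^{p_1}\beta_k(x-x_l)^k$, giving coefficients $\hat\beta_{lk}$.

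The second step uses $w_i=K\{(X_i-x_1)/h\}+K\{(X_i-x_2)/h\}$. Call $x_l+h\operatorname{supp}K$ *window* $l$. Under the conditions below, the two windows are disjoint for large $n$. The estimator $\hat\alpha$ is a value of $a$ that maximizes $L(g)$ for

$$g(x)=aI(l=2)+\sum_{k=1}^p\hat\beta_{lk}(x-x_l)^k,\qquad x\text{ in window }l. \tag{2.2}$$

Apart from positive factors and additive terms free of the parameters, these two criteria are (2.4) and (2.9) of [5].

Let $S(v|x)=P(Y\ge v|X=x)$ and

$$a_x(v)=e^{\psi(x)}f(x)S(v|x),\qquad \kappa=\int_0^\infty\frac{a_{x_1}(v)a_{x_2}(v)}{a_{x_1}(v)+a_{x_2}(v)}\,d\Lambda_0(v).$$

We take $\kappa>0$, as is implicit in [5], where the variance is proportional to $1/\kappa$. The conditions are those of [5]:

1. $K$ is a probability density that is bounded, symmetric and compactly supported;
2. $\psi$ is of class $C^{p_1+1}$ near $x_1$ and $x_2$;
3. $x_1$ and $x_2$ are continuity points of $f$;
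4. the family $\{S(v|\cdot):v\ge0\}$ is equicontinuous at both points;
5. $nh\to\infty$, $h/h_1\to0$, $nh^{2p+3}=O(1)$ and $nh_1^{2p_1+3}=O(1)$.

THEOREM 1 (Chen and Zhou [5]). *Under conditions 1–5, the maxima in both steps are attained with probability tending to one. For any measurable choice of maximizers,*

$$\sqrt{nh}\,(\hat\alpha-\alpha-b_n)\xrightarrow{D}N(0,\sigma^2), \tag{2.3}$$

*where*

$$b_n=\frac{h^{p+1}}{(p+1)!}\{\psi^{(p+1)}(x_2)-\psi^{(p+1)}(x_1)\}\int u^{p+1}K(u)\,du,\qquad \sigma^2=\frac1\kappa\int K^2(u)\,du.$$

REMARK 1. The proof does not use the symmetry of $K$. Of condition 4, it uses only the continuity of $S(v|\cdot)$ at $x_1$ and $x_2$ for each fixed $v$.

2.2. *Estimating the differences between groups.* Suppose that a label $Z\in\{1,2\}$ is also observed, that group $l$ has hazard $\lambda_0(t)e^{\psi_l(x)}$, and that $C$ and $T$ are independent given $(X,Z)$. The estimator $\hat\rho$ of $\rho=\psi_2(x)-\psi_1(x)$ in [5] comes from the same two steps, with the members of group $l$ near $x$ in the role of the observations near $x_l$. Define

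$$f_l(y)=f(y)P(Z=l|X=y),\qquad S_l(v|y)=P(Y\ge v|X=y,Z=l),$$

$$a_l(v)=e^{\psi_l(x)}f_l(x)S_l(v|x),\qquad \tilde\kappa=\int_0^\infty\frac{a_1a_2}{a_1+a_2}\,d\Lambda_0 .$$

THEOREM 2. *Suppose that conditions 1 and 5 hold, that $\psi_l$, $f_l$ and $S_l$ satisfy conditions 2–4 at $x$ for $l=1,2$, and that $\tilde\kappa>0$. Let $\tilde b_n$ be $b_n$ with $\psi_l^{(p+1)}(x)$ in place of $\psi^{(p+1)}(x_l)$. Then*

$$\sqrt{nh}\,(\hat\rho-\rho-\tilde b_n)\xrightarrow{D}N\Big(0,\ \frac1{\tilde\kappa}\int K^2(u)\,du\Big). \tag{2.4}$$

REMARK 2. Theorem 2 of [5] has $1/\omega_1+1/\omega_2$ in place of $1/\tilde\kappa$, where $\omega_l=\int a_l\,d\Lambda_0$. By the Cauchy–Schwarz inequality,

$$\tilde\kappa=\omega_1-\int\frac{a_1^2}{a_1+a_2}\,d\Lambda_0\le\frac{\omega_1\omega_2}{\omega_1+\omega_2},$$

with equality exactly when $a_1$ and $a_2$ are proportional $d\Lambda_0$-almost everywhere. The calculation in [5] uses one function $S(v|x)$ for both groups, and in that case the formulas agree. Without proportionality, the variance stated there is too small. For example, take no censoring, $\lambda_0=1$, $f_1(x)=f_2(x)=1/2$, $\psi_1=0$ and $\psi_2=\log2$. Then $1/\tilde\kappa=4/(2-\log3)\approx4.44$, whereas $1/\omega_1+1/\omega_2=4$.

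**3. Conclusion.** Both steps of the procedure of Chen and Zhou maximize the concave functional (2.1), and one limit law for its directional derivative governs both. With one window, that law gives the rate of the derivative estimates. With two windows, it gives the bias and variance of the relative risk estimate, including the case of two groups.

## APPENDIX: PROOFS

PROOF OF THEOREM 1. We begin by stating the limit law for the score. Consider either one window or both, with any bandwidth $h\to0$ such that $m=nh\to\infty$. Identify the point $x_l+hu$ of window $l$ with the pair $(l,u)$, so that an observation there has weight $K(u)$. For a function $\phi$ on the windows, write $\phi_i$ for its value at $X_i$. The score at $g$ in the direction $z$ is

$$U(z,g)=\frac{d}{dt}L\Big(g+\frac{tz}{\sqrt m}\Big)\Big|_{t=0}=\frac1{\sqrt m}\sum_iw_i\delta_i\{z_i-\bar z(Y_i)\}, \tag{A.1}$$

where

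$$\bar z(v)=\frac{\sum_iw_iY_i(v)e^{g_i}z_i}{\sum_iw_iY_i(v)e^{g_i}},\qquad Y_i(v)=I(Y_i\ge v).$$

Summing over the windows in use, put

$$Q_v\phi=\sum_la_{x_l}(v)\int\phi(l,u)K(u)\,du,\qquad \zeta(v)=\frac{Q_vz}{Q_v1},$$

$$B(z,r)=\int_0^\infty Q_v[\{z-\zeta(v)\}r]\,d\Lambda_0(v),\qquad V(z)=\int_0^\infty Q_v[K\{z-\zeta(v)\}^2]\,d\Lambda_0(v).$$

In $V(z)$, the factor $K$ is the function $(l,u)\mapsto K(u)$. The following statement is proved directly after the present proof.

*If $z$ is a fixed bounded Borel function of $(l,u)$, and the Borel functions $r_n$ are nonrandom and uniformly bounded, then*

$$U(z,\psi+r_n/\sqrt m)+B(z,r_n)\xrightarrow{D}N(0,V(z)). \tag{A.2}$$

*The first step.* We may assume $p_1\ge1$, since otherwise there is nothing to estimate. Use the single window at $x_l$, with bandwidth $h_1$ and $m_1=nh_1$. Condition 5 gives $h_1\to0$ and $m_1\to\infty$. Now $B(z,r)$ is the covariance of $z$ and $r$ under the density $K$, multiplied by $\int a_{x_l}\,d\Lambda_0\ge\kappa>0$. It is therefore an inner product on the polynomials in $u$ of degree at most $p_1$ with no constant term. Choose an orthonormal basis $\pi_1,\ldots,\pi_{p_1}$.

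Let $P_1$ be the Taylor polynomial of $\psi$ at $x_l$ of degree $p_1$. After an affine change of parameters, the first step maximizes the concave function

$$F(s)=L\Big(P_1+m_1^{-1/2}\sum_ks_k\pi_k\Big),\qquad s\in\mathbb R^{p_1}.$$

By conditions 2 and 5, $d_n=\sqrt{m_1}(P_1-\psi)$ is uniformly bounded on the window. For each fixed $s$, (A.2) with $z=\pi_k$ and $r_n=d_n+\sum_js_j\pi_j$ gives

$$\partial_kF(s)+s_k+B(\pi_k,d_n)\xrightarrow{D}N(0,V(\pi_k)).$$

Neither the limit nor the bounded sequence $B(\pi_k,d_n)$ depends on $s$. Hence, given $\eta>0$, we can fix $R$ so large that, for all large $n$, with probability at least $1-\eta$,

$$\|\nabla F(s)+s\|_1\le R/2\qquad\text{at the }2p_1\text{ points }s=\pm Re_k,$$

where the $e_k$ are the coordinate vectors.

On this event, consider any $y$ such that $F(y)\ge F(s)$ at all these points. Choose among them an $s$ with $s^Ty=R\|y\|_\infty$. By concavity,

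$$0\le(y-s)^T\nabla F(s)\le R^2-R\|y\|_\infty+(\|y\|_\infty+R)R/2,$$

so that $\|y\|_\infty\le3R$. The set of such $y$ is thus bounded. It is also closed, and it contains the best of the $2p_1$ points. Therefore $F$ attains its maximum, and every maximizer lies in $[-3R,3R]^{p_1}$.

In the basis $u,\ldots,u^{p_1}$, this says that $\sqrt{nh_1}\,h_1^k(\hat\beta_{lk}-\beta_{lk})=O_p(1)$. Since $h/h_1\to0$,

$$\sqrt{nh}\,h^k(\hat\beta_{lk}-\beta_{lk})=o_p(1),\qquad 1\le k\le p_1. \tag{A.3}$$

*The second step.* Use both windows, with bandwidth $h$ and $z=I(l=2)$. Then $\zeta=a_{x_2}/(a_{x_1}+a_{x_2})$, and so

$$B(z,r)=\kappa\int\{r(2,u)-r(1,u)\}K(u)\,du,\qquad V(z)=\kappa\int K^2(u)\,du=\kappa^2\sigma^2.$$

For real $t$, define

$$g_t(l,u)=\psi(x_l)+\sum_{k=1}^p\beta_{lk}(hu)^k+(b_n+t/\sqrt m)z,$$

and define $\hat g_t$ in the same way with $\hat\beta_{lk}$ in place of $\beta_{lk}$. Up to the constant $\psi(x_1)$, $\hat g_t$ is (2.2) with $a=\alpha+b_n+t/\sqrt m$. Thus $\hat t=\sqrt m(\hat\alpha-\alpha-b_n)$ is obtained by maximizing the concave function $t\mapsto L(\hat g_t)$, whose derivative is $U(z,\hat g_t)$.

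Fix $t$. Since $\sqrt m\,h^{p+1}=O(1)$, Taylor's theorem gives, uniformly on the windows,

$$r_n:=\sqrt m(g_t-\psi)=tz+\sqrt m\Big\{b_nz-\frac{\psi^{(p+1)}(x_l)}{(p+1)!}(hu)^{p+1}\Big\}+o(1).$$

These functions are uniformly bounded. By the definition of $b_n$, the term in braces contributes zero to $B(z,r_n)$. Hence $B(z,r_n)\to\kappa t$, and (A.2) yields

$$U(z,g_t)/\kappa\xrightarrow{D}N(-t,\sigma^2). \tag{A.4}$$

Next fix $\varepsilon>0$. By (A.3), $\sup|\hat g_t-g_t|\le\varepsilon/(2\sqrt m)$ with probability tending to one. The quantity $\bar z(v)$ is the share of window 2 in the sum $\sum_iw_iY_i(v)e^{g_i}$. Replacing $g_t$ by $\hat g_t$ then multiplies the odds $\bar z/(1-\bar z)$ by a factor between $e^{-\varepsilon/\sqrt m}$ and $e^{\varepsilon/\sqrt m}$. These two bounds are exactly the factors obtained on replacing $g_t$ by $g_{t-\varepsilon}$ and $g_{t+\varepsilon}$. (If a window has no one at risk, the share does not depend on $g$.) Consequently, by (A.1),

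$$U(z,g_{t+\varepsilon})\le U(z,\hat g_t)\le U(z,g_{t-\varepsilon})$$

with probability tending to one. As $\varepsilon$ is arbitrary, (A.4) also holds with $\hat g_t$ in place of $g_t$.

In particular, the probability that $U(z,\hat g_{-R})>0>U(z,\hat g_R)$ has lower limit at least $2\Phi(R/\sigma)-1$, where $\Phi$ is the standard normal distribution function. Letting $R\to\infty$ shows that a maximizer $\hat t$ exists with probability tending to one. Because the derivative is nonincreasing and vanishes at $\hat t$,

$$U(z,\hat g_t)<0\quad\Longrightarrow\quad\hat t\le t\quad\Longrightarrow\quad U(z,\hat g_t)\le0.$$

The probabilities of the two outer events both tend to $\Phi(t/\sigma)$. This proves (2.3). □

PROOF OF (A.2). We use two standard facts; see [1], Chapters II and III.

(i) Let $N_i(t)=\delta_iI(Y_i\le t)$ and $M_i(t)=N_i(t)-\int_0^tY_i(v)e^{\psi(X_i)}\,d\Lambda_0(v)$. Take the filtration generated by the covariates and the observed failures and censorings. For bounded predictable $H_i$, the process $\sum_i\int_0^tH_i\,dM_i$ is a square integrable martingale on $[0,\infty]$. Its predictable variation is $\sum_i\int_0^tH_i^2(v)Y_i(v)e^{\psi(X_i)}\,d\Lambda_0(v)$.

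(ii) (Rebolledo [12]; [1], Theorem II.5.1.) Let $W_n$ be square integrable martingales on $[0,\infty]$, starting at zero, with jumps bounded by constants that tend to zero. Suppose that $\langle W_n\rangle(t)\xrightarrow{p}G(t)$ for each $t\in[0,\infty]$, where $G$ is finite, continuous and nonrandom. Then $W_n(\infty)\xrightarrow{D}N(0,G(\infty))$. The time change $t\mapsto t/(1+t)$ reduces this to the statement on $[0,1]$.

Below, $A$ and $c$ denote positive constants that do not depend on $n$ or $v$. Since $S(v|x)\le\exp\{-e^{\psi(x)}\Lambda_0(v)\}$, we have, for all $x$ near $x_1$ or $x_2$,

$$a_x(v)\le Ae^{-c\Lambda_0(v)},\qquad\text{and}\qquad\int_0^\infty e^{-c\Lambda_0}\,d\Lambda_0\le1/c. \tag{A.5}$$

In particular, $\kappa$, $B$ and $V$ are finite. The sample version of $Q_v$ is

$$Q_{nv}\phi=\frac1m\sum_iw_iY_i(v)e^{\psi(X_i)}\phi_i.$$

Its mean is $\sum_l\int a_{x_l+hu}(v)\phi(l,u)K(u)\,du$. Its variance is at most $A\|\phi\|_\infty^2/m$, because each observation falls in a window with probability $O(h)$. By conditions 2–4, $x\mapsto a_x(v)$ is continuous at $x_l$. Hence, for fixed $v$ and uniformly bounded nonrandom $\phi_n$,

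$$Q_{nv}\phi_n-Q_v\phi_n\to0\quad\text{in }L^2. \tag{A.6}$$

Take $g=\psi+r_n/\sqrt m$, and write $e^g=e^\psi(1+q_n/\sqrt m)$, so that $q_n-r_n\to0$ uniformly. The definition of $\bar z$ gives

$$Q_{nv}[\{z-\bar z(v)\}(1+q_n/\sqrt m)]=0.$$

Write (A.1) as an integral with respect to $dN_i=dM_i+Y_i(v)e^{\psi(X_i)}\,d\Lambda_0$ and apply this identity. We obtain exactly

$$U(z,g)=W_n(\infty)-\int_0^\infty Q_{nv}[\{z-\bar z(v)\}q_n]\,d\Lambda_0(v), \tag{A.7}$$

where $W_n(t)=m^{-1/2}\sum_i\int_0^tw_i\{z_i-\bar z(v)\}\,dM_i(v)$. The process $\bar z$ is adapted, left continuous and bounded by $\|z\|_\infty$. By (i), $W_n$ is a martingale with jumps at most $A/\sqrt m$ in size and

$$\langle W_n\rangle(t)=\int_0^tQ_{nv}[K\{z-\bar z(v)\}^2]\,d\Lambda_0(v). \tag{A.8}$$

Let $D_n(v)$ be the error made in the integrand of either (A.7) or (A.8) on replacing $(Q_{nv},\bar z,q_n)$ by $(Q_v,\zeta,r_n)$. Then

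$$|D_n(v)|\le A(Q_{nv}1+Q_v1). \tag{A.9}$$

Fix $v$. If $Q_v1>0$, then (A.6) gives

$$\bar z(v)=\frac{Q_{nv}(ze^{r_n/\sqrt m})}{Q_{nv}(e^{r_n/\sqrt m})}\xrightarrow{p}\zeta(v),$$

and a second use of (A.6) gives $D_n(v)\xrightarrow{p}0$. If $Q_v1=0$, the same conclusion follows from (A.9) and (A.6). Since the right side of (A.9) is bounded in $L^2$, we get $E|D_n(v)|\to0$.

By (A.5) and (A.9), $E|D_n(v)|\le Ae^{-c\Lambda_0(v)}$. Dominated convergence now gives

$$E\int_0^\infty|D_n(v)|\,d\Lambda_0(v)\to0.$$

Thus the integral in (A.7) is $B(z,r_n)+o_p(1)$. Likewise, for every $t\le\infty$, (A.8) converges in probability to $\int_0^tQ_v[K\{z-\zeta(v)\}^2]\,d\Lambda_0(v)$. By (ii), $W_n(\infty)\xrightarrow{D}N(0,V(z))$, and (A.2) follows. □

PROOF OF THEOREM 2. Choose an increasing $C^1$ diffeomorphism $\varphi:\mathbb R\to(-2,2)$ with $\varphi(y)=y-x$ for $|y-x|\le1$. The real covariate $X'=\varphi(X)+4I(Z=2)$ is a one-to-one function of $(X,Z)$, so model (1.1) and the censoring assumption hold for $X'$. Put $x_1=0$ and $x_2=4$. For $|y|<1$, the density, risk function and at-risk probability of this model at $x_l+y$ are $f_l(x+y)$, $\psi_l(x+y)$ and $S_l(v|x+y)$. For large $n$, its estimator $\hat\alpha$ is exactly $\hat\rho$. Theorem 1 therefore gives (2.4). □
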